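\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Real zeros of mixed random fewnomial systems: a short proof]
{A short proof of B\"urgisser's bound\\ for mixed random fewnomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fewnomials, random polynomials, real zeros, area formula}

\begin{document}

\begin{abstract}
Take $n$ real polynomials in $n$ variables with $t_1,\ldots,t_n$ terms,
arbitrary real exponents, and independent standard Gaussian coefficients.
B\"urgisser proved that on average they have at most
$(2\pi)^{-n/2}\,V_0\,(t_1-1)\cdots(t_n-1)$ common positive zeros, where $V_0$
counts the vertices of the sum of the Newton polytopes. We give a short proof,
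with the smaller factor $\pi^{-n}$. It rests on the change of variables formula
and the multilinearity of the determinant, and it uses no integral geometry
and no Gaussian calculus. It therefore applies to all independent coefficients
with bounded densities and finite first moments.
\end{abstract}

\maketitle

\section{Introduction}

The number of positive solutions of a real polynomial system can be bounded
without knowing its degrees. In one variable, Descartes' rule allows at most
$t-1$ positive zeros for $t$ terms. In several variables, Khovanskii~\cite{Kho}
bounded the number of nondegenerate positive solutions (those with invertible
Jacobian matrix) by the numbers of variables and terms alone;
see~\cite{Sot} for an account. His bound grows exponentially with the number
of terms. Random systems are known to have far fewer solutions.

Let $A_1,\ldots,A_n\subseteq\R^n$ be finite nonempty sets, let $t_i:=\#A_i$,
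and let $P_i$ be the convex hull of $A_i$. Throughout, $V_0$ is the number of
vertices of $P:=P_1+\ldots+P_n$. We study the system
\begin{equation}\label{eq:system}
 \sum_{a\in A_i} c_i(a)\,x^a=0,\qquad i=1,\ldots,n,
\end{equation}
and write $\E(A_1,\ldots,A_n)$ for its expected number of nondegenerate zeros
in $\R^n_{>0}$ when the $c_i(a)$ are independent standard Gaussian.

B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BETC} obtained the bound
$2^{1-n}\binom{t}{n}$ when all supports are one set of size $t$. For arbitrary
supports, B\"urgisser~\cite[Thm.~1.1]{Bur} proved the following inequality with
$(2\pi)^{-n/2}$ in place of $\pi^{-n}$. Since $\pi>\sqrt{2\pi}$, the form
stated here contains his theorem.

\begin{thm}\label{th:main}
For all finite nonempty $A_1,\ldots,A_n\subseteq\R^n$,
$$
 \E(A_1,\ldots,A_n)\ \le\ \pi^{-n}\,V_0\,(t_1-1)\cdots(t_n-1).
$$
\end{thm}

We know of two earlier proofs of B\"urgisser's theorem. The original one
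expresses the expectation through a kinematic formula for products of
projective spaces. It then estimates an average scaling factor in affine charts
and bounds the resulting integrals by the characteristic functions of convex
cones. The second is due to Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT}, who
improved the factor to $4^{-n}$ and allowed arbitrary variances. They start
from a Rice formula involving Gaussian vectors tangent to a product of spheres.
The Cauchy--Binet formula and a polyhedral subdivision then reduce the estimate
to random binomial systems. Both proofs first determine the exact density of
the zeros, and then have to estimate it.

Our proof skips this density. On a region where a fixed monomial is largest in
each equation, we divide by these monomials. Their coefficients become
constant terms, and the system reads $g(w)=y$ with $y$ independent of $g$. The
integral over $y$ of the number of solutions equals the integral of $|\det Dg|$.
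This determinant is linear in each equation, and each term of its expansion
contributes the volume of a subset of the unit cube. The outcome is a
deterministic inequality (Proposition~\ref{pro:key}), from which
Theorem~\ref{th:main} follows by taking one expectation.

Several ingredients are not ours. The decomposition into normal cones comes
from~\cite{Bur}. A reduction to $n$ monomials at a time, by Cauchy--Binet,
occurs in \cite{BETC,Bur,ETT}, and our estimate~\eqref{eq:cube} is a form of
\cite[Prop.~2.4]{Bur}. In one variable, Briquel and B\"urgisser~\cite[\S4]{BB}
used the density of a constant coefficient to control the integrand of a Rice
inequality. The area formula is classical and also underlies the Rice
formula~\cite[Ch.~6]{AW}. What we add is to apply it to the constant terms
alone, with all other coefficients held fixed. The tangent projections and the
Gaussian computations of the earlier proofs then do not arise.

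\subsection{Other distributions}

The Gaussian law enters our proof only through the maximum of its density and
its first absolute moment. So the same argument gives the next result, which
we have not seen stated for $n\ge2$.

\begin{thm}\label{th:general}
Let the $c_i(a)$ be independent real random variables with
$\E|c_i(a)|\le\mu$. Assume that $c_i(a)$ has a density bounded by $\delta$
whenever $a$ is a vertex of $P_i$. Then the expected number of nondegenerate
positive zeros of~\eqref{eq:system} is at most
$$
 (\delta\mu)^n\,V_0\,(t_1-1)\cdots(t_n-1).
$$
\end{thm}

Equality can occur for every $n$. Take $A_i=\{0,e_i\}$ and coefficients uniform
in $[-1,1]$. Then $\delta=\mu=\frac12$ and $V_0=2^n$, so the bound is $2^{-n}$.
This is the true value, because the $i$th equation is linear in $x_i$ and has a
positive zero with probability~$\frac12$.

\subsection{The better constant in the Gaussian case}

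One further univariate integral recovers the following bounds of Erg\"ur, Telek
and Tonelli-Cueto. This step is not needed for Theorem~\ref{th:main}.

\begin{prop}[\cite{ETT}]\label{pro:ETT}
We have $\E(A_1,\ldots,A_n)\le 4^{-n}\,V_0\prod_i(t_i-1)$. For independent
centered Gaussian coefficients of any positive variances, the expected number
of nondegenerate positive zeros is at most $4^{-n}\prod_i t_i(t_i-1)$.
\end{prop}

\section{Preliminaries}

\subsection{The area formula}

For a smooth map $g\colon\R^n\to\R^n$, a closed set $C\subseteq\R^n$ and
$y\in\R^n$, put
$$
 N(g,C,y):=\#\{w\in C\mid g(w)=y,\ \det D_wg\ne0\}.
$$
We use the change of variables formula for maps that need not be injective;
see \cite[\S3.2]{Fed}. Appendix~\ref{se:app} recalls its short proof and checks
that our counting functions are measurable.

\begin{lemma}\label{le:area}
For every Borel function $h\colon\R^n\to[0,\infty)$,
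$$
 \int_{\R^n}h(y)\,N(g,C,y)\,dy=\int_C h(g(w))\,|\det D_wg|\,dw .
$$
\end{lemma}

\subsection{Vertices of sums of polytopes}

The polytope $P$ is the convex hull of the sums $v_1+\ldots+v_n$, where $v_i$
is a vertex of $P_i$. Hence every vertex $v$ of $P$ is such a sum. We fix one
representation for each $v$, note that $v_i\in A_i$, and define the closed cone
$$
 C_v:=\{w\in\R^n\mid \langle a-v_i,w\rangle\le0
 \text{ for all $i$ and all $a\in A_i$}\}.
$$

\begin{lemma}\label{le:cover}
The $V_0$ cones $C_v$ cover $\R^n$.
\end{lemma}

\begin{proof}
Given $w$, choose a vertex $v$ at which $\langle\cdot,w\rangle$ is maximal on
$P$. For $a\in A_i$ the point $v-v_i+a$ lies in $P$, so
$\langle a-v_i,w\rangle\le0$.
\end{proof}

\section{Averaging over the constant terms}

The following inequality involves no randomness.

\begin{prop}\label{pro:key}
Let $B_1,\ldots,B_n\subseteq\R^n$ be finite, and let $g=(g_1,\ldots,g_n)$ with
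$g_i(w)=\sum_{b\in B_i}\gamma_i(b)\,e^{\langle b,w\rangle}$ and
$\gamma_i(b)\in\R$. Let $C\subseteq\R^n$ be a closed set on which
$\langle b,w\rangle\le0$ for all $b\in B_1\cup\ldots\cup B_n$. Then
$$
 \int_{\R^n}N(g,C,y)\,dy\ \le\ \prod_{i=1}^n\ \sum_{b\in B_i}|\gamma_i(b)| .
$$
\end{prop}

\begin{proof}
For $\beta=(b_1,\ldots,b_n)\in B_1\times\cdots\times B_n$ put
$m_\beta(w):=(e^{\langle b_1,w\rangle},\ldots,e^{\langle b_n,w\rangle})$.
The determinant is linear in each row, so
\begin{equation}\label{eq:expand}
 |\det D_wg|\ \le\ \sum_\beta|\gamma_1(b_1)\cdots\gamma_n(b_n)|\;
 |\det D_wm_\beta| .
\end{equation}
If $b_1,\ldots,b_n$ are linearly dependent, then $\det D_wm_\beta=0$ for all
$w$. Otherwise $m_\beta$ is a diffeomorphism from $\R^n$ onto $\R^n_{>0}$, and
the integral of $|\det D_wm_\beta|$ over $C$ is the volume of
$m_\beta(C)\subseteq(0,1]^n$. In both cases
\begin{equation}\label{eq:cube}
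 \int_C|\det D_wm_\beta|\,dw\ \le\ 1 .
\end{equation}
Now integrate~\eqref{eq:expand} over $C$ and apply Lemma~\ref{le:area} with
$h=1$.
\end{proof}

\section{Mixed random fewnomial systems}

The substitution $x_j=e^{w_j}$ is a diffeomorphism between $\R^n$ and
$\R^n_{>0}$. It turns~\eqref{eq:system} into $F(w)=0$, where
$F_i(w):=\sum_{a\in A_i}c_i(a)\,e^{\langle a,w\rangle}$. The number to be
estimated is therefore $N(F,\R^n,0)$.

\subsection{Proof of Theorem~\ref{th:main}}\label{se:main}

Fix a vertex $v=v_1+\ldots+v_n$ of $P$ and write
$e^{-\langle v_i,w\rangle}F_i(w)=g_i(w)-y_i$ with
$$
 g_i(w):=\sum_{a\in A_i\setminus\{v_i\}}c_i(a)\,e^{\langle a-v_i,w\rangle},
 \qquad y_i:=-c_i(v_i).
$$
Multiplying the equations by positive smooth functions changes neither their
zeros nor the rank of the Jacobian matrix at a zero. Thus
$N(F,C_v,0)=N(g,C_v,y)$.

The vector $y$ is independent of $g$, and its density is at most $\delta^n$,
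where $\delta:=(2\pi)^{-1/2}$. For fixed $g$, Proposition~\ref{pro:key} gives
$$
 \mathbb{E}_y\,N(g,C_v,y)\ \le\ \delta^n\int_{\R^n}N(g,C_v,y)\,dy
 \ \le\ \delta^n\prod_{i=1}^n\ \sum_{a\in A_i\setminus\{v_i\}}|c_i(a)| .
$$
The $n$ factors on the right are independent, and
$\E|c_i(a)|=\mu:=(2/\pi)^{1/2}$. Hence
$$
 \E N(F,C_v,0)\ \le\ (\delta\mu)^n\,(t_1-1)\cdots(t_n-1).
$$
Since $\delta\mu=1/\pi$, summing over the $V_0$ cones of Lemma~\ref{le:cover}
proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:general}}

Each $v_i$ above is a vertex of $P_i$. So the argument of
Subsection~\ref{se:main} applies as it stands, with the given $\delta$ and
$\mu$.\qed

\subsection{Proof of Proposition~\ref{pro:ETT}}

Write $c_i(a)=\sigma_i(a)\gamma_i(a)$ with $\sigma_i(a)>0$ and standard
Gaussian $\gamma_i(a)$. For $(v_1,\ldots,v_n)\in A_1\times\cdots\times A_n$ put
$$
 u_{i,a}(w):=\frac{\sigma_i(a)}{\sigma_i(v_i)}\,e^{\langle a-v_i,w\rangle},
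 \qquad
 C:=\{w\mid u_{i,a}(w)\le1\text{ for all $i$ and $a\in A_i$}\}.
$$
These $t_1\cdots t_n$ sets cover $\R^n$: given $w$, let $v_i$ maximize
$\sigma_i(a)e^{\langle a,w\rangle}$ over $a\in A_i$. If all $\sigma_i(a)=1$,
then $V_0$ of them suffice, by Lemma~\ref{le:cover}. Both claims therefore
follow once we show that $\E N(F,C,0)\le4^{-n}\prod_i(t_i-1)$.

As before, $N(F,C,0)=N(g,C,y)$, now with
$g_i:=\sum_{a\ne v_i}\gamma_i(a)\,u_{i,a}$ and $y_i:=-\gamma_i(v_i)$. Let
$\phi$ be the standard Gaussian density. We apply Lemma~\ref{le:area} with
$h(y)=\prod_i\phi(y_i)$, expand the determinant as in~\eqref{eq:expand}, and
use the independence of the $g_i$. This gives
\begin{equation}\label{eq:weighted}
 \E N(F,C,0)\ \le\ \sum_\alpha\int_C|\det D_wm_\alpha|\,
 \prod_{i=1}^n\E\big[\,|\gamma_i(a_i)|\,\phi(g_i(w))\big]\,dw ,
\end{equation}
where $\alpha=(a_1,\ldots,a_n)$ runs over the tuples with
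$a_i\in A_i\setminus\{v_i\}$, and $m_\alpha:=(u_{1,a_1},\ldots,u_{n,a_n})$.

Fix $\alpha$, $i$ and $w\in C$, and put $u:=u_{i,a_i}(w)\le1$. Then
$g_i(w)=u\,\gamma_i(a_i)+R$, where $R$ is a centered Gaussian, possibly zero,
independent of $\gamma_i(a_i)$. Write its variance as $\tau^2-1$ with
$\tau\ge1$. Convolving Gaussians gives $\E\phi(z+R)=\tau^{-1}\phi(z/\tau)$ for
$z\in\R$. Hence
$$
 \E\big[\,|\gamma_i(a_i)|\,\phi(g_i(w))\big]
 =\frac1{2\pi\tau}\int_\R|s|\,e^{-\frac{s^2}{2}(1+u^2/\tau^2)}\,ds
 =\frac{\tau}{\pi(\tau^2+u^2)}\ \le\ \frac1{\pi(1+u^2)},
$$
the last step being equivalent to $(\tau-1)(\tau-u^2)\ge0$. As in the proof of
Proposition~\ref{pro:key}, either the Jacobian of $m_\alpha$ vanishes
identically, or $m_\alpha$ is a diffeomorphism onto $\R^n_{>0}$ taking $C$ into
$(0,1]^n$. So each of the $\prod_i(t_i-1)$ summands in~\eqref{eq:weighted} is
at most
$$
 \Big(\int_0^1\frac{du}{\pi(1+u^2)}\Big)^n=4^{-n},
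$$
as required.\qed

\appendix

\section{Proof of Lemma~\ref{le:area}}\label{se:app}

By the inverse function theorem, the open set $\{w\mid\det D_wg\ne0\}$ is a
countable union of open sets $U_k$, each of which $g$ maps diffeomorphically
onto its image. Put $E_k:=(C\cap U_k)\setminus\bigcup_{j<k}U_j$. These Borel
sets partition $\{w\in C\mid\det D_wg\ne0\}$, so $N(g,C,\cdot)$ is the sum of
the indicator functions of the sets $g(E_k)$. The usual change of variables
formula gives
$$
 \int_{g(E_k)}h(y)\,dy=\int_{E_k}h(g(w))\,|\det D_wg|\,dw ,
$$
and we sum over $k$.\qed

\medskip

We also used Tonelli's theorem, which requires $N(F,C,0)$ to be a Borel
function of the coefficient vector $c$. The tuples $(c,w_1,\ldots,w_k)$ for
which the $w_j$ are distinct nondegenerate zeros of $F$ in $C$ form the
intersection of an open set and a closed set. This is a countable union of
compact sets, and hence so is its projection $\{c\mid N(F,C,0)\ge k\}$.

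\end{document}
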